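\documentclass[twocolumn,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Limits on spin-independent dark matter scattering off electrons from the polarized vacuum of xenon nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The atomic response to a contact interaction between dark matter and electrons is extended to the virtual pairs that surround the nucleus. For a scalar coupling, which gives the weaker nuclear signal, this elastic response is derived to all orders in $Z\alpha$ for a point nucleus, and as an explicit series at order $(Z\alpha)^2$ for an extended one. Published xenon searches then give $\sigma_e<1.6\times10^{-42}\,\mathrm{cm}^2$ at $m_\chi=20\,$GeV and $\sigma_e<6\times10^{-44}\,(m_\chi/\mathrm{GeV})\,\mathrm{cm}^2$ above $50\,$GeV, with an estimated theoretical error of $30\%$. These limits are about two orders of magnitude stronger than the latest ionization limit extrapolated to the same masses. Above $100\,$GeV, an order of magnitude of the gain survives even if a dark matter-nucleon coupling is tuned to cancel the signal.
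\end{abstract}
\maketitle

\section{Introduction.}

Direct searches constrain the interaction of dark matter (DM) with electrons through atomic ionization. Pandey et al.~\cite{Pandey} computed the spin-independent response of germanium and xenon to about $20\%$ and derived limits on the effective couplings. Both the atomic calculations~\cite{Caddell} and the data have advanced since. For a contact interaction, XENONnT now excludes DM-electron cross sections $\sigma_e>6.3\times10^{-42}\,\mathrm{cm}^2$ at a DM mass $m_\chi=0.2\,$GeV~\cite{XnTe}.\footnote{Natural units are used. All limits are at $90\%$ C.L.} The limit weakens at larger masses as the DM number density drops.

These calculations include only the occupied atomic shells. However, the nuclear Coulomb field also polarizes the Dirac vacuum, and DM scattering off the virtual pairs makes the whole nucleus recoil. For a vector coupling, Kopp et al.~\cite{Kopp} showed that this effect arises from one-photon exchange and dominates for heavy DM. A scalar coupling needs two photons. It is therefore the scalar case that decides how large $\sigma_e$ can be.

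The two-photon amplitude was estimated in Ref.~\cite{Kopp} for a heavy lepton, an approximation that fails for electrons. The closest earlier work is by Garani et al.~\cite{Garani}, who kept the exact lepton mass at order $(Z\alpha)^2$ and obtained the coherent term as an integral over Gaussian nuclear form factors. Building on both papers, Graziani et al.~\cite{Graziani} gave what they describe as a rough estimate of the nuclear recoil bound on a light electrophilic scalar, and found it important for heavy DM.

In this work, we obtain the coherent amplitude analytically, including the nuclear size, and sum all orders in $Z\alpha$ for a point nucleus. Limits on $\sigma_e$ with an error budget are then derived from XENONnT and LZ results. We also show that a direct DM-nucleon coupling cannot hide the scalar signal.

\section{Formalism.}

Two electron bilinears of lowest dimension reduce to the contact operator $c_1(\chi^\dagger\chi)(e^\dagger e)$ of Ref.~\cite{Pandey}:
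\begin{equation}
\mathcal L=c_S(\chi^\dagger\chi)(\bar ee)+c_V(\chi^\dagger\chi)(e^\dagger e)\,.
\label{eq:L}
\end{equation}
For a nonrelativistic electron, $c_1=c_S+c_V$ and $\sigma_e=c_1^2\mu_{\chi e}^2/\pi$, where $\mu_{\chi X}$ is the reduced mass of DM and $X$. We first set $c_V=0$.

At energy transfer $T$ and momentum transfer $q$, the response function of an atom of mass $M_A$ has an elastic term
\begin{align}
R_{\rm el}(T,q)&=|F(q)|^2\,\delta\!\left(T-\frac{q^2}{2M_A}\right),\nonumber\\
F(q)&=\int d^3r\,e^{i\vec q\cdot\vec r}\langle\bar ee(\vec r)\rangle\,,
\end{align}
with the free vacuum value of $\langle\bar ee\rangle$ subtracted. Nuclear recoils of $0.5$--$15\,$keV in xenon correspond to $q\approx11$--$60\,$MeV. Here $q\gg m_e$, and the vacuum dominates $F$.

Let $a=Z\alpha$. For a point nucleus, to leading order in $m_e/q$ and to all orders in $a$, we find (Appendix C)
\begin{align}
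F_{\rm pt}(q)=\frac{2m_e}{q}\sum_{\kappa=1}^\infty\kappa\Big[&\mathrm{Re}\,\psi(\gamma_\kappa+1+ia)\nonumber\\
&-\psi(\kappa+1)+\frac{\kappa-\gamma_\kappa}{2\kappa^2}\Big],
\label{eq:point}
\end{align}
where $\gamma_\kappa=\sqrt{\kappa^2-a^2}$ and $\psi$ is the digamma function. For xenon, Eq.~(\ref{eq:point}) exceeds its $a^2$ term by only $1.9\%$.

The nuclear size matters much more. For any spherical charge distribution, at order $a^2$ (Appendices A and B),
\begin{equation}
\frac{F(q)}{m_ea^2}=\frac{\pi^2-6}{12\,q}-\frac{\langle r_{12}\rangle}{\pi}+\frac{\langle r^2\rangle}{4}\,q+O(q^2\ln q)\,,
\label{eq:general}
\end{equation}
where $\langle r_{12}\rangle$ is the mean distance between two elements of charge. For a uniform sphere of radius $R$, write $F=m_ea^2R\,\Phi(x)$ with $x=qR$. Then
\begin{align}
\Phi(x)={}&\frac{0.32247}{x}-0.32740+0.15\,x\nonumber\\
&-(0.03901-0.02246\ln x)\,x^2-0.00634\,x^3\nonumber\\
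&+(0.001195-0.000583\ln x)\,x^4\nonumber\\
&+0.000117\,x^5+\dots
\label{eq:Phi}
\end{align}
The xenon charge radius of $4.785\,$fm~\cite{Angeli} gives $R=6.18\,$fm and $m_ea^2R=2.484\times10^{-3}$. At $x=1$ the finite size reduces the amplitude by a factor of three.

The event rate for $N_T$ atoms and DM density $\rho_\chi$ is
\begin{equation}
\frac{d\mathcal R}{dT}=\frac{\rho_\chi N_TM_A}{2m_\chi}\,\frac{\sigma_eF^2(q)}{\mu_{\chi e}^2}\,\eta\!\left(\frac{q}{2\mu_{\chi A}}\right),
\label{eq:rate}
\end{equation}
where $\eta$ is the usual mean inverse speed (Appendix D). An ordinary DM-nucleon cross section $\sigma_n$ gives the same formula with $\sigma_eF^2/\mu_{\chi e}^2$ replaced by $\sigma_nA^2F_N^2/\mu_{\chi n}^2$. We take $F_N=3j_1(x)/x$, which is close to the Helm form factor~\cite{LS} in the relevant range. Table~\ref{tab:G} lists
\begin{equation}
G(q)=\frac{F(q)}{F_N(q)}\,,\qquad h_m(q)=\frac{\eta(q/2\mu_{\chi A})}{\eta(0)}\bigg|_{m_\chi=m}.
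\end{equation}

\begin{table}[t]
\caption{Elastic response of xenon, and halo factors for DM masses of 6 and 9 GeV.}
\label{tab:G}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$q$ (MeV)&$F_N$&$10^4G$&$h_6$&$h_9$\\ \hline
10&0.990&18.6&0.549&0.766\\
12.5&0.985&13.8&0.376&0.653\\
15&0.978&10.6&0.230&0.532\\
17.5&0.970&8.36&0.124&0.413\\
20&0.961&6.74&0.0581&0.305\\
22.5&0.951&5.51&0.0229&0.213\\
25&0.940&4.55&0.0071&0.140\\
27.5&0.928&3.79&0.0014&0.0863\\
30&0.915&3.18&$<10^{-4}$&0.0496\\
35&0.885&2.26&0&0.0125\\
40&0.852&1.61&0&0.0016\\
45&0.815&1.14&0&0\\
50&0.776&0.80&0&0\\
55&0.733&0.54&0&0\\
60&0.689&0.34&0&0
\end{tabular}
\end{ruledtabular}
\end{table}

The corrections to Eq.~(\ref{eq:Phi}) are estimated as follows. Its last term is $0.1\%$ of $\Phi$ at $30\,$MeV and $2\%$ at $45\,$MeV. Electron mass corrections, of relative order $(m_e^2/q^2)\ln(q^2/m_e^2)$, are at the percent level. So are proton correlations, of relative order $1/Z$. The two $K$ electrons contribute
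\begin{equation}
F_K=\frac{\sin(2\gamma_1\arctan w)}{w(1+w^2)^{\gamma_1}}\,,\qquad w=\frac{q}{2am_e}\,,
\end{equation}
which is $0.7\%$ of $F$ at $20\,$MeV. Replacing the sphere by a Gaussian of equal rms radius raises $\Phi(1)$ by $5\%$. Higher orders in $a$ have been computed only for a point nucleus, so we assign them their nominal size, $a^2\approx15\%$. The resulting error on $\sigma_e$ is about $30\%$. This is an estimate, not a rigorous bound.

\section{Results and Discussions}

Limits can be obtained from published exclusions without modeling the detector. Suppose an experiment excludes $\sigma_n^0$ at a reference mass $m_0$, and define
\begin{equation}
\lambda(m_\chi)=\min_q\,G^2(q)\,\frac{h_{m_\chi}(q)}{h_{m_0}(q)}\,,
\end{equation}
where $q$ runs from the detector threshold to the endpoint of the reference spectrum. By Eq.~(\ref{eq:rate}), our spectrum lies above the excluded one at every recoil energy unless
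\begin{equation}
\sigma_e<\sigma_n^0A^2\,\frac{m_e^2}{\mu_{0n}^2}\,\frac{m_\chi}{m_0}\,\frac1{\lambda(m_\chi)}\,.
\label{eq:limit}
\end{equation}
Here $\mu_{0n}$ is the DM-nucleon reduced mass at $m_0$, and $\mu_{\chi e}\approx m_e$.

A larger spectrum is the reference signal plus extra events. In a Poisson likelihood with fixed backgrounds, an extra event can only raise the upper limit, so Eq.~(\ref{eq:limit}) retains at least $90\%$ coverage. We assume that this remains true when nuisance parameters are profiled.

Two inputs are used. XENONnT gives $\sigma_n^0=2.5\times10^{-45}\,\mathrm{cm}^2$ at $6\,$GeV~\cite{XnTn}, and LZ gives $1.1\times10^{-46}\,\mathrm{cm}^2$ at $9\,$GeV~\cite{LZlow}.\footnote{The LZ inputs quoted in this paper have not been cross-checked against the collaboration's data releases. Each limit is proportional to its input cross section.} The prefactors $\sigma_n^0A^2m_e^2/\mu_{0n}^2$ are $1.73\times10^{-47}$ and $6.95\times10^{-49}\,\mathrm{cm}^2$, respectively. Table~\ref{tab:lim} shows the results. Since $\lambda$ increases with $m_\chi$, the $50\,$GeV entry implies
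\begin{equation}
\sigma_e<6\times10^{-44}\,\frac{m_\chi}{\rm GeV}\,\mathrm{cm}^2\qquad(m_\chi\ge50\,\mathrm{GeV})\,.
\label{eq:main}
\end{equation}

\begin{table*}[t]
\caption{Upper limits on $\sigma_e$ from Eq.~(\ref{eq:limit}), before the $30\%$ theoretical error. The last column is the extrapolation of the ionization limit~\cite{XnTe} described in the text.}
\label{tab:lim}
\begin{ruledtabular}
\begin{tabular}{cccccc}
&\multicolumn{2}{c}{XENONnT, $m_0=6\,$GeV}&\multicolumn{2}{c}{LZ, $m_0=9\,$GeV}&Ionization\\
$m_\chi$ (GeV)&$10^7\lambda$&$\sigma_e$ (cm$^2$)&$10^7\lambda$&$\sigma_e$ (cm$^2$)&$\sigma_e$ (cm$^2$)\\ \hline
8&17&$1.4\times10^{-41}$&--&--&$8\times10^{-41}$\\
10&28&$1.0\times10^{-41}$&1.2&$6.4\times10^{-42}$&$1\times10^{-40}$\\
20&42&$1.4\times10^{-41}$&9.9&$1.6\times10^{-42}$&$2\times10^{-40}$\\
50&47&$3.1\times10^{-41}$&13.3&$2.9\times10^{-42}$&$5\times10^{-40}$\\
100&48&$6.1\times10^{-41}$&13.8&$5.6\times10^{-42}$&$1\times10^{-39}$\\
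1000&48&$6.0\times10^{-40}$&14.2&$5.5\times10^{-41}$&$1\times10^{-38}$
\end{tabular}
\end{ruledtabular}
\end{table*}

Several observations follow. First, the limits from 20 to $100\,$GeV lie below the value $6.3\times10^{-42}\,\mathrm{cm}^2$ that ionization reaches at $0.2\,$GeV. For a comparison at equal mass, note that the ionization limit grows in proportion to $m_\chi$ above about $1\,$GeV~\cite{Graziani}. Scaling the $0.2\,$GeV value gives $3\times10^{-41}(m_\chi/\mathrm{GeV})\,\mathrm{cm}^2$. We lower this by a factor of three to allow for the larger phase space of heavy DM. On this estimate, the gain is a factor of 6 at $8\,$GeV, 15 at $10\,$GeV, and more than 100 from $20\,$GeV upward.

Second, the limits also cover the vector coupling. Its elastic response is $F_V\simeq(Z\alpha/3\pi)\ln(\Lambda^2/q^2)F_N$, where $\Lambda$ is the scale at which the induced DM-photon coupling vanishes~\cite{Kopp}. Since $Z\alpha/3\pi=0.042$, one has $F_V>F$ for $10\le q\le45\,$MeV whenever $\Lambda>50\,$MeV. If DM particles and antiparticles are equally abundant, the $c_Sc_V$ interference cancels in the rate and in the averaged $\sigma_e$. The inequality
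\begin{equation}
c_S^2F^2+c_V^2F_V^2\ge(c_S^2+c_V^2)F^2
\end{equation}
then extends Table~\ref{tab:lim} to any mixture in Eq.~(\ref{eq:L}).

Third, a mediator of finite mass $m_\phi$ weakens the table by at most $[1+(45\,\mathrm{MeV}/m_\phi)^2]^2$. We obtain no improvement for the long-range coupling $d_1$ of Ref.~\cite{Pandey}, or for sub-GeV masses. Collider and solar capture bounds can be stronger than ours, but require assumptions about the mediator or about annihilation.

An ionization limit has one advantage: it holds whatever DM does to nucleons. To meet it on equal terms, add to the scalar coupling an arbitrary spin-independent contact coupling to nucleons, with the standard form factor $F_N$. This replaces $G$ by $G-b$ for a constant $b$. An imaginary part of $b$, or its variation among isotopes, only increases the rate, so we take it real and isotope-averaged.

Let $G_*=1.17\times10^{-4}$ be the value of $G$ at $44.6\,$MeV, the endpoint of the $9\,$GeV spectrum. We consider $m_\chi\ge100\,$GeV, for which $h_{m_\chi}\ge h_{100}$, and use the fact that $G$ decreases over the range of Table~\ref{tab:G}.

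(I) If $b\le G_*$, then $G-b\ge G-G_*\ge0$ up to the endpoint. Equation~(\ref{eq:limit}) applies with
\begin{equation}
\lambda\ge\min_q\,(G-G_*)^2\,\frac{h_{100}}{h_9}=7.6\times10^{-7}\,,
\end{equation}
the minimum being near $27.5\,$MeV. Hence $\sigma_e<1.1\times10^{-43}(m_\chi/\mathrm{GeV})\,\mathrm{cm}^2$.

(II) If $b>G_*$, then $|G-b|\ge G_*-G$ for $45\le q\le60\,$MeV, i.e., for $8.3\le T\le14.7\,$keV. The standard LZ search has an efficiency above $1/2$ in this window, and excludes $\sigma_n^0=2.2\times10^{-48}\,\mathrm{cm}^2$ at $m_0=40\,$GeV~\cite{LZ}. Here we make the usual counting approximation and read that result as a bound on the number of detected events. We credit the reference signal with unit efficiency at all energies, and our signal with efficiency $1/2$ in the window only. The two counts are proportional to $I_0$ and $I_W/2$, where
\begin{align}
I_0&=\int_0^\infty dq\,qF_N^2h_{40}=1.15\times10^3\,\mathrm{MeV}^2\,,\\
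I_W&=\int_{45\,\rm MeV}^{60\,\rm MeV}dq\,qF_N^2h_{100}(G_*-G)^2\nonumber\\
&=1.06\times10^{-6}\,\mathrm{MeV}^2\,.
\end{align}
Equation~(\ref{eq:limit}) then applies with $\lambda=I_W/2I_0$, and gives $6.5\times10^{-43}(m_\chi/\mathrm{GeV})\,\mathrm{cm}^2$.

Combining the two cases, for every value of $b$,
\begin{equation}
\sigma_e<7\times10^{-43}\,\frac{m_\chi}{\rm GeV}\,\mathrm{cm}^2\qquad(m_\chi\ge100\,\mathrm{GeV})\,.
\label{eq:tuned}
\end{equation}
This is still an order of magnitude below the extrapolated ionization limit. The pair cloud extends far outside the nucleus, so a coupling confined to the nucleus can cancel it at only one recoil energy in this range.

\section{Summary}

In summary, the virtual pairs around a nucleus give the DM-electron interaction an elastic channel, which for heavy DM is more sensitive than ionization even when the coupling is scalar. Its amplitude is given by Eqs.~(\ref{eq:point})--(\ref{eq:Phi}) and is essentially independent of atomic wave functions. Existing xenon data improve the direct limit on $\sigma_e$ from $8\,$GeV upward, by about two orders of magnitude above $20\,$GeV. For the scalar coupling, the weaker limit of Eq.~(\ref{eq:tuned}) holds for any contact coupling to nucleons with the standard form factor.

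\appendix

\section{Two-Photon Kernel}

In this appendix and the next two, $m=m_e$ and $\int_k=\int d^3k/(2\pi)^3$. For an electron with potential energy $V(\vec r)$, squaring the Dirac operator and rotating to imaginary energy gives
\begin{align}
\langle\bar ee\rangle&=-m\int\frac{d\omega}{2\pi}\,\mathrm{tr}\,\langle\vec r|\mathcal G|\vec r\rangle\,,\label{eq:G}\\
\mathcal G^{-1}&=p^2+(\omega+iV)^2+m^2-i\vec\alpha\cdot\vec\nabla V\,.\nonumber
\end{align}
The term linear in $V$ vanishes. At second order, let the two photons carry $\vec k_1$ and $\vec k_2=\vec q-\vec k_1$. The trace becomes
\begin{equation}
4\int_{k_1}V(k_1)V(k_2)\big[B+\vec k_1\!\cdot\!\vec k_2\,T_0-4T_\omega\big]\,.
\end{equation}
Here $B$ is the four-dimensional scalar bubble at momentum $q$, $T_0$ is the scalar triangle, and $T_\omega$ is the triangle with numerator $\omega^2$. In dimensional regularization the poles of $B$ and $4T_\omega$ cancel, so no counterterm is needed.

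Write $V(k)=-4\pi aU(k)$ with $U=f(k)/k^2$, where $f$ is the charge form factor. With Feynman parameters,
\begin{align}
F&=-4ma^2\int_{k_1}U(k_1)U(k_2)\,K\,,\label{eq:F2}\\
K&=\int d^2x\Big[\frac{\vec k_1\!\cdot\!\vec k_2}{\Delta}+2\ln\Delta\Big]-\int_0^1\!dt\,\ln(m^2+\tau q^2)\,,\nonumber
\end{align}
where $\tau=t(1-t)$, the simplex has area $1/2$, and
\begin{equation}
\Delta=m^2+x_1x_3k_1^2+x_2x_3k_2^2+x_1x_2q^2\,.
\end{equation}
This is the triangle studied in Ref.~\cite{Garani}. For large $m$, $K\to\vec k_1\cdot\vec k_2/3m^2$, which reproduces the Rayleigh limit $\langle\bar ee\rangle=(\nabla V)^2/12\pi^2m$.

We need the opposite limit, $m\to0$. Put $x_1=(1-x_3)(1-t)$ and $x_2=(1-x_3)t$, and define
\begin{equation}
\vec P=\vec k_1-t\vec q,\quad\nu^2=\tau q^2,\quad y=\frac{\nu^2}{P^2},\quad\delta=2t-1\,.
\end{equation}
Then $\Delta=(1-x_3)(x_3P^2+\nu^2)$ and $\vec k_1\cdot\vec k_2=\nu^2-P^2-\delta\vec P\cdot\vec q$. The $x_3$ integral gives $K=\int_0^1dt\,K_t$, with
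\begin{align}
K_t&=\Big(3y+y^2-\delta\frac{\vec P\cdot\vec q}{P^2}\Big)\ln\Big(1+\frac1y\Big)-y-2\label{eq:Kt}\\
&=-2+\int_{\nu^2}^\infty\frac{dM^2}{M^2}\,\frac{3\nu^2-\nu^4/M^2-\delta\vec P\cdot\vec q}{P^2+M^2}\,.\label{eq:Ks}
\end{align}

\section{Expansion in the Nuclear Size}

We expand Eq.~(\ref{eq:F2}) by the method of regions~\cite{BS}, with power divergences removed by dimensional continuation. The region $P\sim q$ gives the odd powers of $q$, and the region $P\sim1/R$ gives the even powers.

For the odd powers, set $q=1$ and expand
\begin{equation}
f=1-\frac{\langle r^2\rangle k^2}{3!}+\frac{\langle r^4\rangle k^4}{5!}-\frac{\langle r^6\rangle k^6}{7!}+\dots
\end{equation}
With $\cot\theta=M/t$, the basic integrals are
\begin{align}
&\int_P\frac1{P^2+M^2}=-\frac{M}{4\pi}\,,\quad\int_P\frac1{(P^2+M^2)k_1^2}=\frac{\theta}{4\pi t}\,,\nonumber\\
&\int_P\frac1{(P^2+M^2)k_1^2k_2^2}=\frac{\arctan[(M^2-\nu^2)/M]}{4\pi(M^2-\nu^2)}\,.
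\end{align}
The last follows from $(1-t)k_1^2+tk_2^2=P^2+\nu^2$ by partial fractions. Numerators are reduced with $2t\vec P\cdot\vec q=k_1^2-P^2-t^2$. Below, $s=\sin\theta$, $c=\cos\theta$, and $\theta$ runs from 0 to $\pi/2$. At fixed $\theta$, the condition $M>\nu$ becomes $s^2<t<1$, and the $t$ integrals are elementary.

For the leading term, insert $2\vec P\cdot\vec q=k_1^2-k_2^2-\delta$ in Eq.~(\ref{eq:Ks}), and use $w=\nu/M$ in the part with three propagators:
\begin{align}
\int_k\frac{K+2}{k_1^2k_2^2}={}&\int_0^1dw\Big[\frac{w(1-w)}{4(1+w)}-\frac{w\ln w}{2(1-w^2)}\Big]\nonumber\\
&+\int\frac{d\theta}{2\pi}\,\frac{\theta(2c^2+\ln s^2)}{sc}=\frac38-\frac{\pi^2}{48}\,.
\end{align}
Since $\int_k1/k_1^2k_2^2=1/8$, this gives the first term of Eq.~(\ref{eq:general}).

The higher terms need
\begin{align}
\int_k\frac K{k_1^2}&=\int\frac{d\theta}{2\pi}\Big[\frac\theta{sc}+\frac{\theta s\ln s^2}{c^3}+\frac{c^2}2\Big]=\frac3{16}\,,\\
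\int_kK&=\frac2\pi\int dt\,\tau^{3/2}=\frac3{64}\,,\\
\int_kKk_1^2&=\int dt\,\tau^{3/2}\,\frac{19-40\tau}{18\pi}=\frac1{72}\,,
\end{align}
together with
\begin{align}
\int_kK\frac{\vec k_1\!\cdot\!\vec q}{k_1^2}={}&\int\frac{d\theta}{48\pi}\Big[\frac{\theta c(7s^2-1)}{s^5}+\frac1{s^4}-\frac6{s^2}\nonumber\\
&+7+6s^2-8s^4\Big]=\frac5{128}\,,\\
\int_kK\frac{(\vec k_1\!\cdot\!\vec q)^2}{k_1^2}={}&\frac{53}{2304}+\int\frac{d\theta}{96\pi}\Big[\frac{\theta c(3s^4+4s^2-1)}{s^7}\nonumber\\
&+\frac1{s^6}-\frac3{s^4}+\frac1{s^2}+3+4s^2-6s^4\Big]\nonumber\\
={}&\frac{29}{1152}\,.
\end{align}
Powers of $\cot\theta$ are dropped at $\theta\to0$. The constant $53/2304$ comes from terms in which the numerator cancels $k_1^2$.

Using $k_2^2=k_1^2-2\vec k_1\cdot\vec q+1$ and the symmetry of $K$ under $k_1\leftrightarrow k_2$, one finds $\int_kKk_2^2/k_1^2=5/32$ and $\int_kKk_2^4/k_1^2=7/48$. Therefore
\begin{align}
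\frac{F_{\rm odd}}{ma^2}={}&\frac{\pi^2-6}{12q}+\frac{\langle r^2\rangle q}4-\Big(\frac{\langle r^4\rangle}{96}+\frac{\langle r^2\rangle^2}{192}\Big)q^3\nonumber\\
&+\Big(\frac{\langle r^6\rangle}{4320}+\frac{\langle r^2\rangle\langle r^4\rangle}{6480}\Big)q^5+\dots
\label{eq:odd}
\end{align}

For the even powers, we treat the constant $-2$ in Eq.~(\ref{eq:Kt}) separately. It gives $m/2\pi^2$ times the Fourier transform of $V^2$, whose even part is
\begin{equation}
-\frac{2ma^2}\pi\int_0^\infty dr\,\Big(1-\frac{r^2V^2}{a^2}\Big)j_0(qr)\,.
\label{eq:V2}
\end{equation}
At $q=0$ this equals $-ma^2\langle r_{12}\rangle/\pi$, as follows from $\int_k(e^{i\vec k\cdot\vec r}-1)/k^4=-r/8\pi$.

With $L=-\ln y$, the rest of the kernel is
\begin{equation}
-(K_t+2)=\delta\frac{\vec P\cdot\vec q}{P^2}(L+y)+y(1-3L)-y^2(L+3)+\dots
\end{equation}
We multiply by the Taylor series of $U(|\vec P+t\vec q|)\,U(|\vec P-(1-t)\vec q|)$, average over angles, and integrate by parts. The contribution to $F$ is
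\begin{equation}
\frac{2ma^2}{\pi^2}\int\!dt\!\int\!dP\Big[q^2n_1U^2+q^4\Big(n_2\frac{U^2}{P^2}+n_3U'^2\Big)\Big],
\label{eq:hard}
\end{equation}
where
\begin{align}
n_1={}&\tau(1-3L)-\tfrac16\delta^2(L+2)\,,\nonumber\\
n_2={}&-\tfrac1{30}\delta^2(1-\tau)(L-1)+\tfrac16\tau(1-2\tau)(10-3L)\nonumber\\
&+\tfrac16\delta^2\tau-\tau^2(L+3)\,,\nonumber\\
n_3={}&\tfrac1{60}\delta^2(6-L)-\tfrac16\tau(1-3L)\,.
\end{align}
In terms of $\ell=\ln(P^2/q^2)$, their $t$ integrals are, respectively,
\begin{equation}
-\frac{25}{27}-\frac{5\ell}9\,,\qquad-\frac{21}{250}-\frac{7\ell}{75}\,,\qquad\frac7{54}+\frac{7\ell}{90}\,.
\end{equation}

For a uniform sphere with $R=1$, $f=3j_1(P)/P$ and $\langle r^n\rangle=3/(n+3)$. Equation~(\ref{eq:V2}) becomes
\begin{equation}
ma^2\Big(-\frac{36}{35\pi}+0.007410x^2-0.000119x^4+\dots\Big).
\end{equation}
The $P$ integrals are of the Weber-Schafheitlin type, continued in the power of $P$:
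\begin{equation}
\begin{array}{c|cc}
g&\int dP\,g&\int dP\,g\ln P\\ \hline
U^2&0.099733&0.123032\\
U^2/P^2&-0.006347&-0.009562\\
U'^2&0.010880&0.017720
\end{array}
\end{equation}
Adding Eqs.~(\ref{eq:odd}), (\ref{eq:V2}) and (\ref{eq:hard}) gives Eq.~(\ref{eq:Phi}).

\section{Point Nucleus to All Orders in $Z\alpha$}

We follow the partial-wave approach used for the induced charge by Wichmann and Kroll~\cite{WK}. For $V=-a/r$ and $r\ll1/m$, the mass can be dropped from $\mathcal G$ in Eq.~(\ref{eq:G}). The angular part of $\mathcal G^{-1}$ has eigenvalues $\xi(\xi+1)/r^2$, with $\xi=\gamma_\kappa$ or $\gamma_\kappa-1$, each $4\kappa$-fold degenerate~\cite{MG}. The radial operator is
\begin{equation}
-\partial_r^2+\frac{\xi(\xi+1)}{r^2}+\omega^2-\frac{2ia\omega}{r}\,.
\end{equation}
For $\omega>0$, its Green function at coincident points is~\cite{Hostler}
\begin{equation}
g_\xi=r\int_0^\infty\frac{dz}{\sinh z}\,e^{2iaz-2\omega r\coth z}\,I_{2\xi+1}\Big(\frac{2\omega r}{\sinh z}\Big),
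\end{equation}
and $\omega<0$ gives the complex conjugate. The $\omega$ integral is the Laplace transform of a Bessel function:
\begin{equation}
\int\frac{d\omega}{2\pi}\,g_\xi=\frac1{2\pi}\int_0^\infty dz\,\frac{\cos(2az)\,e^{-(2\xi+1)z}}{\sinh z}\,.
\end{equation}
The divergence at $z=0$ cancels against the $a=0$ term. Summing the two values of $\xi$,
\begin{align}
\langle\bar ee\rangle=-\frac m{\pi^2r^2}\sum_\kappa\kappa\int_0^\infty&dz\,\coth z\\
&\times\big[\cos(2az)e^{-2\gamma_\kappa z}-e^{-2\kappa z}\big]\,.\nonumber
\end{align}
Expanding $\coth z=1+2\sum_{n\ge1}e^{-2nz}$ gives the digamma functions. The Fourier transform $1/r^2\to2\pi^2/q$ then yields Eq.~(\ref{eq:point}).

The only possible regularization ambiguity is a local term proportional to $mV^2$, since the higher orders converge by power counting. At order $a^2$ the sum in Eq.~(\ref{eq:point}) is
\begin{equation}
a^2\sum_\kappa\Big[\frac1{4\kappa^2}-\frac{\psi'(\kappa+1)+\kappa\psi''(\kappa+1)}2\Big]=a^2\Big(\frac{\pi^2}{24}-\frac14\Big).
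\end{equation}
This agrees with the gauge-invariant calculation of Appendix B. No such local term is present, and the leading coefficient is confirmed by two independent methods.

For xenon, $a=0.3941$. The $\kappa=1$ and 2 terms are $0.020582$ and $0.002981$, compared with $0.020123$ and $0.002973$ at order $a^2$. The whole sum at order $a^2$ is $0.025037$, which gives the $1.9\%$ correction quoted in the text.

\section{Dark Matter Velocity Distribution}

We use the halo recommended for reporting direct searches~\cite{Baxter}, with $v_0=238$, $v_{\rm esc}=544$ and $v_E=254\,$km/s. In units of $v_0$, and with $E=(2/\sqrt\pi)e^{-v_{\rm esc}^2}$,
\begin{equation}
\eta(v)\propto\mathrm{erf}(v+v_E)-\mathrm{erf}(v-v_E)-2v_EE
\end{equation}
for $v<v_{\rm esc}-v_E$. At larger $v$,
\begin{equation}
\eta(v)\propto\mathrm{erf}(v_{\rm esc})-\mathrm{erf}(v-v_E)-(v_{\rm esc}+v_E-v)E\,,
\end{equation}
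up to $v=v_{\rm esc}+v_E$, beyond which $\eta$ vanishes. The normalization and $\rho_\chi$ cancel in Eq.~(\ref{eq:limit}). We take $A=131.3$, $M_A=122.3\,$GeV and a nucleon mass of $0.9315\,$GeV.

As an example, for $m_\chi=20\,$GeV and $m_0=9\,$GeV, the values of $10^7G^2h_{20}/h_9$ at $q=22.5$, 25 and $27.5\,$MeV are $10.3$, $9.9$ and $10.2$. The minimum gives the entry $\lambda=9.9\times10^{-7}$ in Table~\ref{tab:lim}. The other entries are obtained in the same way.

\end{document}
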